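\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\,d\mathcal H^1}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Planar systems without ellipticity bounds]{Gradient continuity for planar Uhlenbeck systems without ellipticity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider vector-valued Lipschitz minimizers of convex integrals
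\[
 \int_\Omega\varphi(|Du|)\,dx,\qquad \Omega\subset\R^2.
\]
We show that they are of class $C^1$ if there is no interval on which the pointwise second derivative of $\varphi$ vanishes almost everywhere.
This covers every strictly convex $\varphi$ of class $C^2$, and it allows $\varphi''$ to be arbitrarily small and arbitrarily large on every interval.
The result follows from an estimate valid for all convex nondecreasing $\varphi$: the field with direction $Du/|Du|$ and length $\int_0^{|Du|}\sqrt{\varphi''}\,dt$ has a logarithmic modulus of continuity.
After normalization, this modulus depends neither on $\varphi$ nor on the number of components of $u$.
We also obtain continuity of the stress for integrands with affine pieces.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper concerns the continuity of the gradient of minimizers $u:\Omega\to\R^N$, $N\ge1$, of the functional
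\begin{equation}\label{eq:energy}
 v\longmapsto\int_\Omega\varphi(|Dv|)\,dx.
\end{equation}
Here $\Omega\subset\R^2$ is open, and $\varphi:[0,\infty)\to[0,\infty)$ is convex with $\varphi(0)=0$.
The associated system,
\begin{equation}\label{eq:system}
 \diver\left(\frac{\varphi'(|Du|)}{|Du|}Du\right)=0,
\end{equation}
is said to have Uhlenbeck structure.
At a matrix of norm $t$, the Hessian of the integrand has the eigenvalues $\varphi''(t)$ and $\varphi'(t)/t$.
The classical theory requires them to be comparable.
We ask what remains true when no comparison between them is assumed.

For scalar functionals $\int F(Du)\,dx$, De Silva and Savin \cite{DS} began the study of the question whether strict convexity of $F$ forces Lipschitz minimizers to be $C^1$.
They gave a positive answer in the plane when the set where $D^2F$ degenerates is finite, or is disjoint from the set where $D^2F$ is unbounded.
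Lacombe and Lamy \cite{LL} allowed these two sets to meet in finitely many points; see also \cite{Lacombe}.
For radial integrands, Lamy and Tione \cite{LT} obtained $C^1$-regularity in the plane when the radii at which both bounds on $\varphi''$ fail form a totally disconnected set.
Mooney \cite{Mooney} found a nonradial counterexample in dimension four.
Integrands that are not strictly convex were treated in \cite{SV,CF}.
These positive results rest on maximum principles for directional derivatives, or on related topological properties of the gradient map, which are specific to a single equation.

For systems in the plane, Morrey \cite{Morrey} proved smoothness when the integrand is smooth and its Hessian is bounded and uniformly positive.
In all dimensions, the $C^{1,\gamma}$-theory of \eqref{eq:system} goes back to Uhlenbeck \cite{Uhlenbeck} and was developed in \cite{Tolksdorf,AF,DSV}.
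In the recent form due to Ok \cite[Theorem~1.1]{Ok}, it asks that $\varphi'$ be locally absolutely continuous and that
\begin{equation}\label{eq:ratio}
 0<p-1\le\frac{t\varphi''(t)}{\varphi'(t)}\le q-1<\infty
 \qquad\text{for a.e. }t>0.
\end{equation}
When the upper bound is replaced by a growth condition on $\varphi$, the conclusion of \cite[Theorem~1.4]{Ok} is Lipschitz continuity.
Beyond \eqref{eq:ratio}, Tsubouchi \cite{Tsubouchi} proved $C^1$-regularity for $\varphi(t)=t+t^p$, and B\"ogelein, Duzaar, Giova and Passarelli di Napoli \cite{BDGP} proved continuity of the stress for $\varphi(t)=(t-1)_+^p$.
In both cases ellipticity is lost only for $t\le t_0$, and \eqref{eq:ratio} holds locally above the threshold $t_0$.
None of these results applies, for instance, to the strictly convex polynomial integrand
\[
 \tfrac12|Du|^2-\tfrac16|Du|^4+\tfrac1{30}|Du|^6,
\]
for which $\varphi''(t)=(t^2-1)^2$.

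Our first theorem shows that in the plane both inequalities in \eqref{eq:ratio} can be dropped at once.
We write $\varphi'$ for the right derivative of $\varphi$, and $\varphi''$ for the pointwise derivative of $\varphi'$, which exists almost everywhere.

\begin{theorem}\label{thm:C1}
Let $\varphi:[0,\infty)\to[0,\infty)$ be convex with $\varphi(0)=0$, and suppose that
\begin{equation}\label{eq:hyp}
 \int_{t_1}^{t_2}\varphi''(t)\,dt>0
 \qquad\text{whenever }\ 0\le t_1<t_2.
\end{equation}
Let $\Omega\subset\R^2$ be open and $N\ge1$.
Then every local minimizer $u\in W^{1,\infty}_{\mathrm{loc}}(\Omega;\R^N)$ of \eqref{eq:energy} belongs to $C^1(\Omega;\R^N)$.
\end{theorem}

If $\varphi'$ is locally absolutely continuous, then \eqref{eq:hyp} is equivalent to strict convexity.
For such $\varphi$, Theorem~\ref{thm:C1} therefore answers the question of De Silva and Savin for planar systems with Uhlenbeck structure.
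Condition \eqref{eq:hyp} also permits jumps and a singular part in $\varphi'$, and it permits both bounds in \eqref{eq:ratio} to fail on every interval.

Strict convexity is necessary.
If $\varphi$ is affine on $[t_1,t_2]\subset(0,\infty)$, then any Lipschitz function of $x_1$ with derivative in $[t_1,t_2]$ is a minimizer.
Nor can $C^1$ be replaced by $C^{1,\gamma}$, since there are radial solutions in annuli with $\varphi'(|Du|)=1/|x|$, and $(\varphi')^{-1}$ need not be H\"older continuous.

Theorem~\ref{thm:C1} follows from an estimate that requires nothing of $\varphi$ beyond the standing assumptions. Set
\begin{equation}\label{eq:V}
 h(t):=\int_0^t\sqrt{\varphi''(\tau)}\,d\tau
 \qquad\text{and}\qquad
 V(P):=h(|P|)\frac{P}{|P|},\quad V(0):=0.
\end{equation}
For $\varphi(t)=t^p$ with $p>1$, this is a multiple of the usual field $|P|^{(p-2)/2}P$.

\begin{theorem}\label{thm:V}
Let $\varphi:[0,\infty)\to[0,\infty)$ be convex with $\varphi(0)=0$, let $\Omega\subset\R^2$ be open, and let $u\in W^{1,\infty}_{\mathrm{loc}}(\Omega;\R^N)$ be a local minimizer of \eqref{eq:energy}.
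Then $V(Du)$ has a continuous representative.
If $B_r(x_0)\Subset\Omega$, $L>0$ and $|Du|\le L$ a.e.\ in $B_r(x_0)$, then
\begin{equation}\label{eq:main}
 \osc_{B_\rho(x_0)}V(Du)\le c\,\sqrt{L\varphi'(2L)}\,\Big(\log\frac r\rho\Big)^{-1/10}
 \qquad\text{for all }\ \rho\in(0,r).
\end{equation}
The constant $c$ is absolute; in particular, it is independent of $\varphi$ and $N$.
\end{theorem}

We have not tried to optimize the exponent in \eqref{eq:main}.
The theorem also applies when $\varphi$ has affine pieces, as happens for the relaxed energies of optimal design \cite{GKR}.
The gradient may then be discontinuous, but we have the following consequence.

\begin{corollary}\label{cor:stress}
In the setting of Theorem~\ref{thm:V}, suppose that $\varphi'$ is locally absolutely continuous on $[0,\infty)$ and $\varphi'(0)=0$.
Then the stress $\varphi'(|Du|)Du/|Du|$, taken to be zero where $Du=0$, has a continuous representative.
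\end{corollary}

We now describe the proof of Theorem~\ref{thm:V}.
It suffices to consider smooth solutions.
Put $\Theta=Du/|Du|$ and $m=|Du|\varphi'(|Du|)$.
The second order energy density $m|D\Theta|^2+|D(h(|Du|))|^2$ is the exterior derivative of a one-form $m\lambda$, where $\lambda$ involves only $\Theta$ and $D\Theta$.
The absence of $\varphi''$ from this one-form is the planar case of the cancellation in Ok's Caccioppoli inequality for the normalized gradient \cite[Lemma~4.4]{Ok}.
It shows that the energy of small discs is small, and hence that $V(Du)$ is nearly constant on many circles.
For a single equation one would pass from circles to discs by a maximum principle.
For systems even $|Du|$ can have a strict positive local minimum, as the harmonic map $(x_1,x_1^2-x_2^2,2x_1x_2)$ shows.

For the length of the gradient we use instead that $m$ is constant on the level curves of $|Du|$.
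On such a curve the integral of $m\lambda$ obeys an isoperimetric inequality, and the coarea formula then bounds the oscillation of $h(|Du|)$.
This way of combining the two is familiar from proofs of Wente's inequality; see \cite{Topping}.

The main difficulty is the direction $\Theta$, which could drift slowly along the matrices of rank one, where the system may lose ellipticity.
In Lemma~\ref{lem:coordinates} we describe $\Theta$ by an angle $\psi$ and two vectors $X$ and $Y$, where $Y$ vanishes exactly when $Du$ has rank one.
Each of them is treated differently.
The level curves of $\psi$ satisfy a second isoperimetric inequality.
The vector $Y$ determines the rate at which the energy decays, through a degenerate version of Widman's hole-filling inequality \cite{Widman}.
That rate can be zero, but it always makes the product $|Y||D\Theta|$ summable over dyadic annuli, and this controls $Y$.
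Finally, $X$ solves a scalar uniformly elliptic equation with coefficient comparable to $m$, whose data are bounded by the same product.
The equation comes from an antisymmetric conservation law of the kind used for harmonic maps into spheres \cite{Helein}.

Our arguments are confined to two dimensions.
They also leave out the strictly convex functions that violate \eqref{eq:hyp}, namely those for which $\varphi'$ is purely singular on some interval.
We do not know whether Theorem~\ref{thm:C1} holds for them when $N\ge2$.

Section~\ref{sec:prelim} collects notation and two auxiliary lemmas.
Sections~\ref{sec:length} and~\ref{sec:direction} estimate the length and the direction of the gradient of a smooth solution.
The approximation argument and the proofs of the results above are given in Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

We write $B_r(x_0)$, or $B_r$, for an open disc in $\R^2$, and $(f)_B$ for the mean of $f$ over $B$.
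Vectors and matrices carry the Euclidean norm, and $\osc_Bf$ is the diameter of the essential range of $f$ on $B$.
A matrix $P\in\R^{N\times2}$ with columns $P_1,P_2$ is identified with $P_1-iP_2\in\C^N$.
The dot product is extended to $\C^N$ bilinearly, so that $|P|^2=\overline P\cdot P$.
The letter $c$ stands for positive absolute constants, which need not be the same at each occurrence.

\begin{definition}
A map $u\in W^{1,\infty}_{\mathrm{loc}}(\Omega;\R^N)$ is a local minimizer of \eqref{eq:energy} if
\[
 \int_\Omega\big(\varphi(|Du+D\zeta|)-\varphi(|Du|)\big)\,dx\ge0
 \qquad\text{for all }\ \zeta\in C_c^\infty(\Omega;\R^N).
\]
\end{definition}

By convexity, every locally Lipschitz weak solution of \eqref{eq:system} is a local minimizer.
Since $\int_0^t\varphi''\,d\tau\le\varphi'(t)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:h-bound}
 h(t)^2\le t\varphi'(t)\qquad\text{for }t\ge0.
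\end{equation}

We shall use three elementary inequalities.
First, if $g$ is continuous on the closure of $B_{2\rho}\setminus B_\rho$, then Fubini's theorem provides $R\in(\rho,2\rho)$ with
\begin{equation}\label{eq:good-circle}
 \left(\int_{\partial B_R}|g|\dH\right)^2\le4\pi\int_{B_{2\rho}\setminus B_\rho}|g|^2\,dx.
\end{equation}
Second, for a $C^1$ map $f$ and $0<R'<R$, integration along rays gives
\begin{equation}\label{eq:rays}
 \fint_{\mathbb S^1}|f(x_0+R\xi)-f(x_0+R'\xi)|^2\dH(\xi)
 \le\frac1{2\pi}\log\frac R{R'}\int_{B_R\setminus B_{R'}}|Df|^2\,dx.
\end{equation}
Third, if $\gamma$ is a smooth closed curve and $f,g$ are $C^1$ maps near $\gamma$, then
\begin{equation}\label{eq:closed-curve}
 \left|\int_\gamma f\cdot dg\right|\le\int_\gamma|Df|\dH\int_\gamma|Dg|\dH,
\end{equation}
because a constant may be subtracted from $f$ without changing the left-hand side.

The next lemma will take the place of the maximum principle.

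\begin{lemma}\label{lem:levels}
Let $B$ be a disc, let $f,g\in C(\overline B)$ with $g\ge0$, and put $\ell_0:=\max_{\partial B}f$ and $\ell_1:=\max_{\overline B}f$.
Suppose that $f$ is smooth with $|Df|\le g$ in $\{\ell_0<f<\ell_1\}$.
Suppose also that, for some $K>0$,
\[
 \int_{\{f>\ell\}}g^2\,dx\le K\left(\int_{\{f=\ell\}}g\dH\right)^2
\]
for every regular value $\ell\in(\ell_0,\ell_1)$ of $f$. Then
\[
 \ell_1-\ell_0\le2\sqrt K\,\|g\|_{L^2(B)}.
\]
\end{lemma}

\begin{proof}
Set $I(\ell):=\int_{\{f>\ell\}}g^2\,dx$.
By Sard's theorem, almost every $\ell\in(\ell_0,\ell_1)$ is a regular value.
The corresponding level set is nonempty and $g>0$ near it.
Thus $I$ is positive and nonincreasing on $(\ell_0,\ell_1)$.
For $\ell_0<\ell<\ell'<\ell_1$, the coarea formula gives
\[
 I(\ell)-I(\ell')\ge\int_{\{\ell<f\le\ell'\}}g|Df|\,dx
 =\int_\ell^{\ell'}\int_{\{f=\tau\}}g\dH\,d\tau
 \ge\int_\ell^{\ell'}\sqrt{I(\tau)/K}\,d\tau.
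\]
Hence $-(\sqrt I)'\ge1/(2\sqrt K)$ almost everywhere.
Since $\sqrt I$ is nonincreasing, integration yields $\sqrt{I(\ell_0)}\ge(\ell_1-\ell_0)/(2\sqrt K)$.
\end{proof}

For the regular values occurring in the lemma, the set $\{f>\ell\}$ is compactly contained in $B$, and its boundary $\{f=\ell\}$ consists of finitely many smooth closed curves.

We also need a weighted bound for the gradient of a Green function.
Estimates for planar Green functions that do not depend on the smoothness of the coefficients are well known; see \cite{CL}.
We prove the version used below.
Given a disc $B_R=B_R(x_0)$ and an integer $k\ge0$, set
\begin{equation}\label{eq:annuli}
 r_k:=2^{-k}R,\qquad A_k:=B_{r_k}\setminus B_{r_k/2},\qquad
 A_k^*:=(B_{2r_k}\setminus B_{r_k/4})\cap B_R,
\end{equation}
and
\[
 N_k(f):=\left(\int_{A_k^*}\big(r_k^{-2}|f|^2+|Df|^2\big)\,dx\right)^{1/2}.
\]

\begin{lemma}\label{lem:green}
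Let $w\in C^\infty(\overline{B_R})$ satisfy $1\le w\le K$, and let $\Gamma$ be the Dirichlet Green function of $-\diver(wD\,\cdot\,)$ in $B_R$ with pole at the center $x_0$. Then
\[
 \int_{A_k}w|f|^2|D\Gamma|^2\,dx\le cK\,N_k(f)^2
\]
for all $k\ge0$ and all $f\in C^1(\overline{B_R};\R^N)$.
\end{lemma}

\begin{proof}
Put $O:=\sup_k\osc_{A_k}\Gamma$.
Since $w$ is smooth, $|x-x_0||D\Gamma(x)|$ is bounded, so $O$ is finite.
The flux of $-wD\Gamma$ through a regular level set of $\Gamma$ equals one.
By the coarea formula,
\[
 \int_{\{\ell<\Gamma<\ell'\}}w|D\Gamma|^2\,dx=\ell'-\ell
 \qquad\text{for }0\le\ell<\ell'.
\]
It follows that $\int_{A_k}|D\Gamma|^2\,dx\le O$ for every $k$.

By \eqref{eq:good-circle}, each $A_k$ contains a circle $\gamma_k$ centered at $x_0$ on which the oscillation of $\Gamma$ is at most $c\sqrt O$.
Set $\gamma_{-1}:=\partial B_R$, where $\Gamma=0$.
By \eqref{eq:rays}, the means of $\Gamma$ over $\gamma_{k-1}$ and $\gamma_{k+1}$ differ by at most $c\sqrt O$.
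The maximum principle between these two circles gives $\osc_{A_k}\Gamma\le c\sqrt O$.
Taking the supremum over $k$, we find $O\le c$.

Now choose $\chi\in C_c^\infty(B_{2r_k}\setminus\overline{B_{r_k/4}})$ with $0\le\chi\le1$, $\chi=1$ on $A_k$ and $|D\chi|\le c/r_k$.
Let $\ell:=\inf_{A_k^*}\Gamma$, so that $0\le\Gamma-\ell\le3O$ on $A_k^*$.
The function $(\Gamma-\ell)|\chi f|^2$ vanishes near $x_0$.
It also vanishes on $\partial B_R$, because $\ell=0$ when $k=0$.
Testing the equation for $\Gamma$ with it and applying the Cauchy--Schwarz inequality, we obtain
\[
 \int_{B_R}w|\chi f|^2|D\Gamma|^2\,dx
 \le4\int_{B_R}w(\Gamma-\ell)^2|D(\chi f)|^2\,dx\le cK\,N_k(f)^2.\qedhere
\]
\end{proof}

\section{Oscillation of the length of the gradient}\label{sec:length}

In this section and the next, $\varphi$ is the restriction of an even function in $C^\infty(\R)$ with $\varphi''>0$.
The map $u$ is a smooth solution of \eqref{eq:system} in a neighborhood of the closed discs under consideration.
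The value $\varphi(0)$ plays no role here.
We write $u_i:=\partial_iu$ and
\[
 t:=|Du|,\quad s:=\varphi'(t),\quad a:=\frac st,\quad m:=ts,\quad H:=h(t),\quad\sigma_i:=au_i.
\]
Since $\varphi$ is smooth and even, $a$ extends smoothly across $\{t=0\}$.
The system reads $\partial_1\sigma_1+\partial_2\sigma_2=0$.
Define the smooth function and the smooth one-form
\[
 E:=\sum_{i,k=1}^2\partial_k\sigma_i\cdot\partial_ku_i
 \qquad\text{and}\qquad
 \omega:=\sigma_2\cdot du_1-\sigma_1\cdot du_2.
\]
Convexity implies $E\ge0$. On $\{t>0\}$ we also set
\[
 \Theta:=\frac{Du}t=\Theta_1-i\Theta_2
 \qquad\text{and}\qquad
 \lambda:=\im(\overline\Theta\cdot d\Theta)=\Theta_2\cdot d\Theta_1-\Theta_1\cdot d\Theta_2.
\]
Then $|\lambda|\le|D\Theta|$, and \eqref{eq:closed-curve} shows that
\begin{equation}\label{eq:iso}
 \left|\int_\gamma\lambda\right|\le\left(\int_\gamma|D\Theta|\dH\right)^2
\end{equation}
for every smooth closed curve $\gamma\subset\{t>0\}$.

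The following identities express in planar form the computation behind \cite[Lemma~4.4]{Ok}.

\begin{lemma}\label{lem:form}
We have $d\omega=E\,dx_1\wedge dx_2$. On $\{t>0\}$,
\begin{equation}\label{eq:polar}
 \omega=m\lambda\qquad\text{and}\qquad E=m|D\Theta|^2+|DH|^2.
\end{equation}
In particular, $|\omega|\le\sqrt{mE}$ everywhere.
\end{lemma}

\begin{proof}
The coefficient of $dx_1\wedge dx_2$ in $d\omega$ is
\[
 \partial_1\sigma_2\cdot\partial_2u_1-\partial_2\sigma_2\cdot\partial_1u_1
 -\partial_1\sigma_1\cdot\partial_2u_2+\partial_2\sigma_1\cdot\partial_1u_2.
\]
It equals $E$ because $\partial_2u_1=\partial_1u_2$ and $\partial_2\sigma_2=-\partial_1\sigma_1$.
On $\{t>0\}$, substitute $u_i=t\Theta_i$ and $\sigma_i=s\Theta_i$.
The terms containing $dt$ cancel in $\omega$, which leaves $m\lambda$.
The mixed terms vanish in $E$, since $|\Theta|=1$.
Therefore $E=m|D\Theta|^2+Ds\cdot Dt$, and $Ds\cdot Dt=\varphi''(t)|Dt|^2=|DH|^2$.
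The last assertion follows from \eqref{eq:polar} and from $\omega=0$ on $\{t=0\}$.
\end{proof}

\begin{proposition}\label{prop:length}
Suppose that $m\le1$ in $B_1$. Let $0<\rho\le1/16$ and $\eps:=(\log(1/\rho))^{-1/2}$. Then
\begin{equation}\label{eq:length}
 \int_{B_{4\rho}}E\,dx\le4\pi\eps^2
 \qquad\text{and}\qquad
 \osc_{B_{2\rho}}H\le c\eps.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. Decay of the energy.}
Put $I(r):=\int_{B_r}E\,dx$ for $0<r\le1$.
Stokes' theorem and Lemma~\ref{lem:form} give
\[
 I(r)^2\le\left(\int_{\partial B_r}\sqrt E\dH\right)^2\le2\pi r\,I'(r).
\]
If $I(r)>0$, we integrate $I'/I^2$ from $r$ to $1$ and obtain $I(r)\le2\pi/\log(1/r)$.
Since $4\rho\le\sqrt\rho$, this proves the first inequality.

\medskip
\noindent\textit{Step 2. Level curves of $H$.}
The function $H$ is Lipschitz, and it is smooth with $|DH|\le\sqrt E$ wherever it is positive.
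By \eqref{eq:good-circle} and Step~1, there is $R\in(2\rho,4\rho)$ with $\osc_{\partial B_R}H\le c\eps$.

We apply Lemma~\ref{lem:levels} in $B_R$ with $g=\sqrt E$, and with $f=H$ or $f=-H$.
In both cases $H>0$ on $\{\ell_0<f<\ell_1\}$.
Let $\ell\in(\ell_0,\ell_1)$ be a regular value, and let $\gamma$ range over the components of $\{f=\ell\}$.
Since $h$ is strictly increasing, $t$ and $m$ are constant on this level set.
Stokes' theorem, \eqref{eq:polar} and \eqref{eq:iso} now give
\[
 \int_{\{f>\ell\}}E\,dx\le\sum_\gamma m\left|\int_\gamma\lambda\right|
 \le\sum_\gamma\left(\int_\gamma\sqrt m\,|D\Theta|\dH\right)^2
 \le\left(\int_{\{f=\ell\}}\sqrt E\dH\right)^2.
\]
Thus the lemma applies with $K=1$, and
\[
 \osc_{B_R}H\le\osc_{\partial B_R}H+4\left(\int_{B_R}E\,dx\right)^{1/2}\le c\eps.\qedhere
\]
\end{proof}

\section{Oscillation of the direction of the gradient}\label{sec:direction}

We now work in discs in which
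\begin{equation}\label{eq:Lambda}
 1\le m\le\Lambda.
\end{equation}
Multiplying $\varphi$ by a positive constant changes neither $u$ nor $\Theta$.
Hence \eqref{eq:Lambda} is only a bound for the ratio $\max m/\min m$.
It places no restriction on $t\varphi''/\varphi'$.

\subsection{Coordinates for the direction}
Suppose that, in a disc $B_r(x_0)$,
\begin{equation}\label{eq:close}
 |\Theta-\Theta(x_0)|\le\tfrac15.
\end{equation}
Let $\nu\in\R^N$ be the unit vector in the direction of a longest column of $\Theta(x_0)$.
Then $|\Theta(x_0)\cdot\nu|\ge1/\sqrt2$, and so $\frac12\le|\Theta\cdot\nu|\le1$ in the disc.
We may therefore define smooth real functions $\mu,\theta,\psi$ and smooth $\R^N$-valued maps $X,Y$ by
\[
 \Theta\cdot\nu=\sqrt\mu\,e^{i\theta},\qquad
 X+iY:=\frac{\Theta}{\Theta\cdot\nu},\qquad
 \psi:=\theta+\mu\,X\cdot Y.
\]
They satisfy $X\cdot\nu=1$, $Y\cdot\nu=0$ and $|X|^2+|Y|^2=1/\mu\in[1,4]$. Moreover,
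\begin{equation}\label{eq:derivatives}
 |D\mu|+|D\theta|+|D\psi|+|DX|+|DY|\le c|D\Theta|.
\end{equation}
Conversely, the formula $\Theta=\sqrt\mu\,e^{i(\psi-\mu X\cdot Y)}(X+iY)$ shows that
\begin{equation}\label{eq:recover}
 |\Theta(x)-\Theta(y)|\le c\big(|\psi(x)-\psi(y)|+|X(x)-X(y)|+|Y(x)-Y(y)|\big).
\end{equation}

\begin{lemma}\label{lem:coordinates}
Under \eqref{eq:Lambda} and \eqref{eq:close}, the following hold in $B_r(x_0)$:
\begin{gather}
 \lambda=d\psi-Y\cdot d(\mu X)-\mu Y\cdot dX,\label{eq:lambda}\\
 |Y||Dm|\le c\Lambda|D\Theta|,\label{eq:Dm}\\
 \diver\big(m\mu\,(DX-2Y\otimes D\theta)\big)=0.\label{eq:X}
\end{gather}
\end{lemma}

\begin{proof}
Substituting $\Theta=\sqrt\mu\,e^{i\theta}(X+iY)$ into the definition of $\lambda$ gives
\[
 \lambda=d\theta+\mu(X\cdot dY-Y\cdot dX).
\]
Since $d\psi=d\theta+\mu X\cdot dY+Y\cdot d(\mu X)$, this is \eqref{eq:lambda}.

For \eqref{eq:Dm}, we first claim that
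\begin{equation}\label{eq:rank}
 |Y||\xi|\le10\,|\xi_1\Theta_1+\xi_2\Theta_2|\qquad\text{for all }\ \xi\in\R^2.
\end{equation}
Write $(\xi_1+i\xi_2)\,\Theta\cdot\nu=\alpha+i\beta$ with $\alpha,\beta\in\R$. Then
\[
 Z:=\xi_1\Theta_1+\xi_2\Theta_2=\re\big((\xi_1+i\xi_2)\Theta\big)=\alpha X-\beta Y.
\]
Taking the product with $\nu$ gives $|\alpha|\le|Z|$.
Hence $|\alpha||Y|\le2|Z|$ and $|\beta||Y|\le|Z|+|\alpha||X|\le3|Z|$.
As $|\xi|\le2(|\alpha|+|\beta|)$, the claim follows.
The equations $\partial_1(s\Theta_1)+\partial_2(s\Theta_2)=0$ and $\partial_2(t\Theta_1)=\partial_1(t\Theta_2)$ can be written as
\begin{align*}
 (\partial_1\log s)\,\Theta_1+(\partial_2\log s)\,\Theta_2&=-\partial_1\Theta_1-\partial_2\Theta_2,\\
 (\partial_2\log t)\,\Theta_1-(\partial_1\log t)\,\Theta_2&=\partial_1\Theta_2-\partial_2\Theta_1.
\end{align*}
By \eqref{eq:rank}, both $|Y||D\log s|$ and $|Y||D\log t|$ are at most $c|D\Theta|$.
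Since $m=ts\le\Lambda$, we obtain \eqref{eq:Dm}.

Finally, let $v:=u\cdot\nu$ and $v_k:=\partial_kv$.
Since $\diver(aDu)=0$ and $\diver(aDv)=0$, we have, for $j=1,2$,
\[
 J_j:=a\sum_{k=1}^2(v_k\,\partial_ju_k-u_k\,\partial_jv_k)
 =\sum_{k=1}^2\partial_k\big(a(v_ku_j-v_ju_k)\big).
\]
The expression differentiated on the right is antisymmetric in $j$ and $k$.
Thus $\partial_1J_1+\partial_2J_2=0$.
Put $f:=v_1-iv_2=t\sqrt\mu\,e^{i\theta}$ and $Q:=X+iY$, so that $u_1-iu_2=fQ$.
Using $\overline f\,\partial_jf-f\,\partial_j\overline f=2i|f|^2\partial_j\theta$, we find
\[
 J_j=a\re\big(\overline f\,\partial_j(fQ)-fQ\,\partial_j\overline f\big)
 =a|f|^2(\partial_jX-2Y\partial_j\theta).
\]
Since $a|f|^2=m\mu$, this proves \eqref{eq:X}.
\end{proof}

\subsection{The oscillation estimate}
The following lemma is the central step of the proof.

\begin{lemma}\label{lem:center}
Suppose that \eqref{eq:Lambda} and \eqref{eq:close} hold in $B_r=B_r(x_0)$, and put $T:=\int_{B_r}|D\Theta|^2\,dx$. Then
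\[
 |\Theta(x_0)-(\Theta)_{B_r}|\le c\Lambda T^{1/4}.
\]
\end{lemma}

\begin{proof}
Since $|\Theta|=1$, we may assume that $T\le1$.
By \eqref{eq:good-circle}, there is $R\in(r/2,r)$ such that
\begin{equation}\label{eq:outer}
 \int_{\partial B_R}|D\Theta|\dH\le c\sqrt T.
\end{equation}
By \eqref{eq:derivatives}, the oscillations of $\psi$, $X$ and $Y$ on $\partial B_R$ are then at most $c\sqrt T$.
Fix any point $x_1\in\partial B_R$.
We compare the values of these three quantities at $x_0$ and $x_1$, using the notation \eqref{eq:annuli}.

\medskip
\noindent\textit{Step 1. The angle $\psi$.}
By \eqref{eq:Dm} and \eqref{eq:derivatives},
\[
 |D(mY)|+|D(m\mu Y)|\le c\Lambda|D\Theta|.
\]
If $\psi$ is constant on a smooth closed curve $\gamma$, then \eqref{eq:lambda} and \eqref{eq:closed-curve} give
\[
 \left|\int_\gamma m\lambda\right|
 =\left|\int_\gamma mY\cdot d(\mu X)+\int_\gamma m\mu Y\cdot dX\right|
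 \le c\Lambda\left(\int_\gamma|D\Theta|\dH\right)^2.
\]
Recall that $|D\Theta|^2\le E$, since $m\ge1$.
By Stokes' theorem, Lemma~\ref{lem:levels} applies in $B_R$ to $f=\pm\psi$, with $g=c|D\Theta|$ and $K=c\Lambda$.
Consequently,
\begin{equation}\label{eq:psi-osc}
 |\psi(x_0)-\psi(x_1)|\le c\sqrt{\Lambda T}.
\end{equation}

\medskip
\noindent\textit{Step 2. Summation over dyadic annuli.}
Set
\[
 T_k:=\int_{B_{r_k}}|D\Theta|^2\,dx
 \qquad\text{and}\qquad
 e_k:=T_k-T_{k+1}=\int_{A_k}|D\Theta|^2\,dx.
\]
We claim that
\begin{equation}\label{eq:sum}
 \sum_{k=0}^\infty N_k(Y)\sqrt{e_k}\le c\Lambda\sqrt T.
\end{equation}
By \eqref{eq:good-circle}, there is a circle $\gamma_k\subset A_k$ centered at $x_0$ such that
\[
 l_k:=\int_{\gamma_k}|D\Theta|\dH\le c\sqrt{e_k}.
\]
Let $m_k$ be the value of $m$ at some point of $\gamma_k$.
Stokes' theorem and \eqref{eq:iso} yield
\[
 T_{k+1}\le\int_{\gamma_k}(m-m_k)\lambda+m_k\int_{\gamma_k}\lambda
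 \le l_k\int_{\gamma_k}|Dm|\dH+\Lambda l_k^2.
\]
Multiply by $y_k:=\min_{\gamma_k}|Y|\le2$ and use \eqref{eq:Dm}.
This gives $y_kT_{k+1}\le c\Lambda l_k^2\le c\Lambda e_k$.
Adding $y_ke_k\le2e_k$, we arrive at the hole-filling inequality
\[
 y_kT_k\le c\Lambda(T_k-T_{k+1}).
\]
Since $T_k-T_{k+1}\le2\sqrt{T_k}\,(\sqrt{T_k}-\sqrt{T_{k+1}})$, it follows that
\begin{equation}\label{eq:telescope}
 y_k\sqrt{e_k}\le y_k\sqrt{T_k}\le c\Lambda\big(\sqrt{T_k}-\sqrt{T_{k+1}}\big).
\end{equation}
This is also true when $T_k=0$.

On $\gamma_k$ we have $|Y|\le y_k+cl_k$.
Comparing the other circles in $A_k^*$ with $\gamma_k$ by means of \eqref{eq:rays}, we get
\[
 N_k(Y)\le cy_k+c\|D\Theta\|_{L^2(A_k^*)}.
\]
The right-hand side of \eqref{eq:telescope} telescopes, and each point belongs to at most three of the sets $A_k^*$.
Hence the sum in \eqref{eq:sum} is at most $c\Lambda\sqrt T+cT$.
Since $T\le1$, the claim is proved.

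\medskip
\noindent\textit{Step 3. The vector $Y$.}
The map $W:=|Y|Y$ is of class $C^1$, with $|DW|\le c|Y||D\Theta|$.
Integration along rays and \eqref{eq:sum} give
\[
 \left|W(x_0)-\fint_{\partial B_R}W\dH\right|
 \le\frac1{2\pi}\int_{B_R}\frac{|DW|}{|x-x_0|}\,dx
 \le c\sum_{k=0}^\infty N_k(Y)\sqrt{e_k}\le c\Lambda\sqrt T.
\]
By \eqref{eq:outer}, the same bound holds for $|W(x_0)-W(x_1)|$.
For any $y,y'\in\R^N$,
\[
 (|y|y-|y'|y')\cdot(y-y')\ge\tfrac12(|y|+|y'|)|y-y'|^2\ge\tfrac12|y-y'|^3.
\]
We conclude that
\begin{equation}\label{eq:Y-osc}
 |Y(x_0)-Y(x_1)|\le\big(2|W(x_0)-W(x_1)|\big)^{1/2}\le c\sqrt\Lambda\,T^{1/4}.
\end{equation}

\medskip
\noindent\textit{Step 4. The vector $X$.}
Put $w:=4m\mu$, so that $1\le w\le4\Lambda$, and let $\Gamma$ be the Green function from Lemma~\ref{lem:green}.
Let $X_0$ solve $\diver(wDX_0)=0$ in $B_R$ with $X_0=X$ on $\partial B_R$.
The coefficient $w$ is scalar, so the maximum principle places $X_0(x_0)$ in the convex hull of $X(\partial B_R)$.
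Therefore $|X_0(x_0)-X(x_1)|\le c\sqrt T$.
By \eqref{eq:X},
\[
 X(x_0)-X_0(x_0)=\int_{B_R}w\,D(X-X_0)\,D\Gamma\,dx
 =2\int_{B_R}w\,(D\theta\cdot D\Gamma)\,Y\,dx.
\]
Lemma~\ref{lem:green} and \eqref{eq:sum} show that the norm of the last integral is at most
\[
 \sum_{k=0}^\infty\left(\int_{A_k}w|Y|^2|D\Gamma|^2dx\right)^{\frac12}
 \left(\int_{A_k}w|D\theta|^2dx\right)^{\frac12}
 \le c\Lambda\sum_{k=0}^\infty N_k(Y)\sqrt{e_k}\le c\Lambda^2\sqrt T.
\]
Since also $|X|\le2$, we obtain
\begin{equation}\label{eq:X-osc}
 |X(x_0)-X(x_1)|\le c\min\{1,\Lambda^2\sqrt T\}\le c\Lambda T^{1/4}.
\end{equation}

Inserting \eqref{eq:psi-osc}, \eqref{eq:Y-osc} and \eqref{eq:X-osc} into \eqref{eq:recover}, we find that $|\Theta(x_0)-\Theta(x_1)|\le c\Lambda T^{1/4}$ for every $x_1\in\partial B_R$.
Finally, \eqref{eq:rays} gives
\[
 \left|\fint_{\partial B_R}\Theta\dH-(\Theta)_{B_r}\right|
 \le\frac{c\sqrt T}{r^2}\int_0^r\Big|\log\frac R\tau\Big|^{1/2}\tau\,d\tau\le c\sqrt T,
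\]
and the lemma follows.
\end{proof}

A continuity argument removes the assumption \eqref{eq:close}.

\begin{proposition}\label{prop:direction}
If \eqref{eq:Lambda} holds in a disc $B_r$, then
\[
 \osc_{B_{r/2}}\Theta\le c\Lambda\left(\int_{B_r}|D\Theta|^2\,dx\right)^{1/4}.
\]
\end{proposition}

\begin{proof}
Let $T$ denote the integral, and let $d(x)$ be the distance from $x\in B_r$ to $\partial B_r$.
Since $\Theta$ is uniformly continuous in $B_r$, there is a largest $\delta\in(0,1/2]$ such that
\begin{equation}\label{eq:delta}
 |\Theta(x)-\Theta(y)|\le\tfrac15
 \qquad\text{whenever }\ x\in B_r\ \text{ and }\ |x-y|\le\delta d(x).
\end{equation}
Lemma~\ref{lem:center} applies in each disc $B^x:=B_{\delta d(x)}(x)$.
Let $x$ and $y$ be as in \eqref{eq:delta}.
Then $\frac12d(x)\le d(y)\le\frac32d(x)$, and $B^x\cap B^y$ contains a disc of radius $\delta d(x)/4$.
By Poincar\'e's inequality, $|(\Theta)_{B^x}-(\Theta)_{B^y}|\le c\sqrt T$.
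As before, we may assume that $T\le1$. Hence
\begin{equation}\label{eq:improved}
 |\Theta(x)-\Theta(y)|\le c_0\Lambda T^{1/4}
\end{equation}
for an absolute constant $c_0$.

If $c_0\Lambda T^{1/4}>1/10$, the assertion follows from $|\Theta|=1$.
Otherwise \eqref{eq:improved} improves the bound in \eqref{eq:delta} to $1/10$.
If $\delta$ were less than $1/2$, uniform continuity would then allow us to increase it.
Thus $\delta=1/2$, and the assertion follows from \eqref{eq:improved} with $x$ at the center of $B_r$.
\end{proof}

We can now prove the estimate of Theorem~\ref{thm:V} for smooth solutions.

\begin{proposition}\label{prop:apriori}
If $m\le M$ in a disc $B_r$, where $M>0$, then
\[
 \osc_{B_\rho}V(Du)\le c\sqrt M\,\Big(\log\frac r\rho\Big)^{-1/10}
 \qquad\text{for all }\ \rho\in(0,r).
\]
\end{proposition}

\begin{proof}
After rescaling $u$ and dividing $\varphi$ by $M$, we may take $r=1$ and $M=1$.
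By \eqref{eq:h-bound}, $|V(Du)|=H\le1$, so it is enough to consider $\rho\le1/16$.
Let $\eps$ be as in Proposition~\ref{prop:length}, and put $\eta:=\inf_{B_{2\rho}}H$.
If $\eta=0$, then \eqref{eq:length} gives $|V(Du)|\le c\eps$ in $B_\rho$, which suffices because $\eps\le1$.

Suppose that $\eta>0$.
Then $\eta^2\le m\le1$ in $B_{2\rho}$, again by \eqref{eq:h-bound}.
By \eqref{eq:polar} and \eqref{eq:length},
\[
 \int_{B_{2\rho}}|D\Theta|^2\,dx\le4\pi\eps^2\eta^{-2}.
\]
Apply Proposition~\ref{prop:direction} to the function $\eta^{-2}\varphi$, with $\Lambda=\eta^{-2}$.
It gives $\osc_{B_\rho}\Theta\le c\eta^{-5/2}\eps^{1/2}$.
Writing $V(Du)=(H-\eta)\Theta+\eta\Theta$ and using \eqref{eq:length} once more, we obtain
\[
 \osc_{B_\rho}V(Du)\le c\eps+c\min\{\eta,\,\eta^{-3/2}\eps^{1/2}\}\le c\eps^{1/5}.\qedhere
\]
\end{proof}

\section{Approximation and proofs of the main results}\label{sec:approx}

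We use Morrey's theorem in the following form \cite{Morrey,Giaquinta}.
If $F\in C^\infty(\R^{N\times2})$ and the eigenvalues of $D^2F$ lie in a compact subinterval of $(0,\infty)$, then every $W^{1,2}$-minimizer of $\int F(Dv)\,dx$ on a planar domain is smooth in the interior.

Without strict convexity, the minimizers of regularized problems need not converge to the given minimizer.
The next observation shows that this does not affect $V(Du)$.

\begin{lemma}\label{lem:gap}
Let $\varphi$ be as in Theorem~\ref{thm:V}, and set
\[
 G(P,Q):=\varphi(|P|)+\varphi(|Q|)-2\varphi\big(\tfrac12|P+Q|\big).
\]
Then $G\ge0$, and $G(P,Q)=0$ implies $V(P)=V(Q)$.
\end{lemma}

\begin{proof}
Let $\tau:=(|P|+|Q|)/2$. Since $\varphi$ is nondecreasing and convex,
\[
 2\varphi\big(\tfrac12|P+Q|\big)\le2\varphi(\tau)\le\varphi(|P|)+\varphi(|Q|).
\]
Suppose that both inequalities are equalities.
By the second, $\varphi$ is affine between $|P|$ and $|Q|$, so that $h(|P|)=h(|Q|)=h(\tau)$.
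If this number is zero, we are done.
If it is positive, then $P$ and $Q$ are nonzero, and $\varphi'>0$ immediately to the left of $\tau$.
The first equality then forces $|P+Q|=|P|+|Q|$.
Hence $P/|P|=Q/|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
\textit{Step 1. Normalization.}
If $\varphi'(2L)=0$, then $V(Du)=0$ a.e.\ in $B_r(x_0)$ by \eqref{eq:h-bound}.
Otherwise, replace $u$ and $\varphi$ by
\[
 x\longmapsto\frac{u(x_0+rx)}{rL}
 \qquad\text{and}\qquad
 t\longmapsto\frac{\varphi(Lt)}{L\varphi'(2L)}.
\]
This divides $V(Du)$ by $\sqrt{L\varphi'(2L)}$.
We may thus assume that $B_r(x_0)=B_1$, $L=1$ and $\varphi'(2)=1$.

Next, redefine $\varphi$ on $[2,\infty)$ by $\varphi(t):=\varphi(2)+(t^2-4)/2$.
The new function is convex, and $V(Du)$ is unchanged in $B_1$.
For $\zeta\in C_c^\infty(B_1;\R^N)$, consider the convex function
\[
 \tau\longmapsto\int_{B_1}\varphi(|Du+\tau D\zeta|)\,dx.
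\]
It is unchanged for small $|\tau|$, so it has a local, and hence a global, minimum at $\tau=0$.
Since $\varphi$ now has quadratic growth, density shows that $u$ minimizes the new energy in $u+W_0^{1,2}(B_1;\R^N)$.

\medskip
\noindent\textit{Step 2. Smooth problems.}
Extend $\varphi$ to an even convex function on $\R$.
For $j\ge1$, let $\chi_j$ be a standard even mollifier supported in $[-1/j,1/j]$, and set
\[
 \varphi_j(t):=(\chi_j*\varphi)(t)+\frac{t^2}{2j}.
\]
The functions $\varphi_j$ are smooth and even, satisfy $\varphi_j\ge\varphi$, and converge to $\varphi$ locally uniformly.
Moreover,
\[
 \varphi_j''\ge\frac1j,\qquad
 \varphi_j'(t)\le2t+2\ \text{ for }t\ge0,\qquad
 \varphi_j'(t)=\Big(1+\frac1j\Big)t\ \text{ for }t\ge3.
\]
In particular, the integrand $P\mapsto\varphi_j(|P|)$ satisfies the hypotheses of Morrey's theorem.
Its minimizer $u^j$ in $u+W_0^{1,2}(B_1;\R^N)$ is therefore smooth in $B_1$. By minimality,
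\begin{equation}\label{eq:minimizing}
 \int_{B_1}\varphi(|Du^j|)\,dx\le\int_{B_1}\varphi_j(|Du|)\,dx
 \longrightarrow\int_{B_1}\varphi(|Du|)\,dx.
\end{equation}
Since $\varphi(t)\ge(t^2-4)/2$ and $\varphi_j(1)\le5/2$, it follows that $\int_{B_1}|Du^j|^2\,dx\le9\pi$.

The map $u^j$ is harmonic in the open set $\{|Du^j|>3\}$.
Hence the function $\max\{|Du^j|^2,16\}$ is subharmonic in $B_1$, and the mean value inequality gives $|Du^j|\le10$ in $B_{1/2}$.
Let $h_j$ and $V_j$ be defined from $\varphi_j$ by \eqref{eq:V}.
Proposition~\ref{prop:apriori}, applied in $B_{1/2}$ with $M=220$, yields
\begin{equation}\label{eq:uniform}
 \osc_{B_\rho}V_j(Du^j)\le c\Big(\log\frac1\rho\Big)^{-1/10}
 \qquad\text{for }\ 0<\rho\le\tfrac14.
\end{equation}

\medskip
\noindent\textit{Step 3. Passage to the limit.}
The distributional second derivative of $\varphi$ is a nonnegative measure whose absolutely continuous part has density $\varphi''$.
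By the Lebesgue differentiation theorem for measures, $\varphi_j''\to\varphi''$ almost everywhere.
Since $\int_0^t\varphi_j''\,d\tau\le2t+2$, the functions $\sqrt{\varphi_j''}$ are bounded in $L^2(0,t)$ for each $t>0$.
They therefore converge to $\sqrt{\varphi''}$ in $L^1(0,t)$.
Consequently, $V_j\to V$ locally uniformly.

The map $(u^j+u)/2$ has the boundary values of $u$.
Hence the minimality of $u$ and \eqref{eq:minimizing} give
\[
 0\le\int_{B_1}G(Du^j,Du)\,dx
 \le\int_{B_1}\big(\varphi(|Du^j|)-\varphi(|Du|)\big)\,dx\longrightarrow0.
\]
Along a subsequence, $G(Du^j,Du)\to0$ almost everywhere.
For almost every $x\in B_{1/2}$, every cluster point $P$ of the bounded sequence $Du^j(x)$ then satisfies $G(P,Du(x))=0$.
By Lemma~\ref{lem:gap}, $V(P)=V(Du(x))$.
It follows that $V_j(Du^j)\to V(Du)$ almost everywhere in $B_{1/2}$.

Letting $j\to\infty$ in \eqref{eq:uniform} proves \eqref{eq:main} for $\rho\le1/4$.
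For larger $\rho$ it follows from $|V(Du)|\le1$.
Since \eqref{eq:main} holds around every point of $\Omega$, the field $V(Du)$ has a continuous representative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
Under \eqref{eq:hyp}, the function $h$ is strictly increasing.
Thus $V$ is continuous and injective, and it is a homeomorphism of each closed ball in $\R^{N\times2}$ onto its image.
Since $Du$ is locally bounded, Theorem~\ref{thm:V} shows that $Du$ has a continuous representative.
Hence $u\in C^1(\Omega;\R^N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stress}]
Put $A(P):=\varphi'(|P|)P/|P|$ and $A(0):=0$.
This map is continuous.
Suppose that $V(P)=V(Q)$.
Then $\varphi''=0$ almost everywhere between $|P|$ and $|Q|$, and absolute continuity gives $\varphi'(|P|)=\varphi'(|Q|)$.
If $V(P)\ne0$, the matrices $P$ and $Q$ have the same direction.
If $V(P)=0$, then $\varphi'(|P|)=\varphi'(0)=0$.
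In either case, $A(P)=A(Q)$.
By compactness, on each closed ball $A$ is a continuous function of $V$.
The assertion now follows from Theorem~\ref{thm:V}.
\end{proof}

\end{document}
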